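# Cut elimination and adequacy for the Dynamic Calculus: short proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frittella, Greco, Kurz, Palmigiano and Sikimić gave a cut elimination metatheorem for multi-type display calculi, and showed that their Dynamic Calculus has cut elimination and is adequate for dynamic epistemic logic. We give short proofs of both results. One replacement lemma yields the metatheorem and also performs the principal reductions of the Dynamic Calculus. Reading some turnstiles as membership makes every rule sound, so conservativity needs no analysis of derivations. Completeness reduces to two identities. We also identify a tacit assumption of the metatheorem, without which it is false.

## 1 Introduction

**Motivation.** The Dynamic Calculus of [4] is a display calculus for the logic EAK of Baltag, Moss and Solecki [1] in which agents and actions are terms. Its theory rests on three long arguments. Cut elimination follows [2, 10] in tracing the history tree of the cut term and rebuilding the derivation around its leaves, as does the variant in [6]. Conservativity requires removing from derivations the *virtual adjoints*, structural connectives that are given no meaning. Completeness is checked by a separate derivation for each axiom.

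**Contribution.** We replace all three arguments.

- The metatheorem follows from one closure property of cut-free derivability (Lemma 2). No history trees or heights of cuts are needed. The same lemma handles all connectives of the Dynamic Calculus at once.
- Virtual adjoints are interpreted as *sets* of agents or actions. This removes the analysis of "severe" sequents in [4, §7].
- The sixteen interaction axioms follow in a few lines from the identities $\Diamond A=\Diamond\top\wedge\Box A$ and $\Box A=\Diamond\top\to\Diamond A$.

One correction is necessary. The proof of the metatheorem in [4, §3.3] tacitly assumes:

> **(U)** No axiom has two principal occurrences of the same term in the same position (precedent or succedent).

The Dynamic Calculus satisfies (U). Without it the printed statement is false. Proposition 4 gives a counterexample and shows that our proof extends to every calculus for which the printed statement holds.

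**Structure of the paper.** Section 2 fixes terminology and Section 3 proves the metatheorem. Section 4 presents the Dynamic Calculus, and Sections 5–7 establish its properties. Section 8 discusses earlier work. The only result used without proof is the Kripke completeness of EAK, in Section 7.

## 2 Preliminaries

### 2.1 The logic of epistemic actions and knowledge

EAK extends classical propositional logic with modalities $\langle\mathtt a\rangle,[\mathtt a]$ for agents and $\langle\alpha\rangle,[\alpha]$ for actions. An action $\alpha$ consists of a finite set $K$, a relation $\alpha_{\mathtt a}$ on $K$ for each agent, a precondition formula for each element of $K$, and a designated $k\in K$. The precondition of $k$ is $Pre(\alpha)$. Designating $j$ instead gives the action $\alpha_j$. We write $\alpha\mathtt a\beta$ if $\beta=\alpha_j$ for some $j$ with $k\,\alpha_{\mathtt a}\,j$.

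The *update* $M^\alpha$ of a Kripke model $M$ consists of the pairs $(w,j)$ such that $w$ satisfies $Pre(\alpha_j)$. Relations are defined componentwise and atoms are inherited from $w$, so $M^\alpha$ does not depend on $k$. The formula $\langle\alpha\rangle A$ holds at $w$ iff $(w,k)$ belongs to $M^\alpha$ and satisfies $A$. The box $[\alpha]$ is dual. By [1], every formula true throughout all Kripke models is a theorem of EAK.

### 2.2 Display calculi

*Terms* $a,b$ are divided into disjoint types. *Structures* $u,w,x,y,z$ are built from terms by typed structural connectives, whose coordinates are positive or negative. In a sequent $x\vdash y$, the structure $x$ is in *precedent* position and $y$ is in *succedent* position. Passing to a negative coordinate reverses the position. An *occurrence* of a term always means an occurrence as a substructure. It is *displayed* if it is a whole side of the sequent.

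*Display postulates* are invertible structural rules in which each variable occurs once in the premise and once in the conclusion, in the same position. In a display calculus they suffice to display any substructure of a derivable sequent. *Cut on $a$* leads from $x\vdash a$ and $a\vdash y$ to $x\vdash y$.

An *inference* is an instance of a rule other than cut. An *axiom* is an inference without premises. Each rule specifies its *parameters* and an equivalence relation on them, called *congruence*. The non-parametric term occurrences in the conclusion are *principal*. As usual, substituting for parameters leaves this classification of the other occurrences unchanged.

A sequent is **provable** if it has a cut-free derivation. Cut on $a$ is *admissible* if it preserves provability. A derivation whose cuts are all admissible clearly has a provable conclusion.

## 3 Multi-type calculi and the cut elimination metatheorem

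### 3.1 The conditions

Call a type *trivial* if, in every derivation, each cut of that type has a premise $a\vdash a$. The conditions of [4] are as follows.

- **C₁.** Every term in a premise of an inference is a subterm of a term in its conclusion.
- **C₂, C′₂, C₄.** Congruent parameters agree in shape, type and position.
- **C′₃.** A parameter of nontrivial type is congruent to at most one constituent of the conclusion.
- **C′₅.** Principal occurrences are displayed, except possibly in axioms.
- **C″₅.** Display postulates take axioms to axioms.
- **C′₆, C′₇.** Replacing a congruence class of term occurrences by a structure of the same type gives an instance of the same rule.
- **C′₈.** If $x\vdash a$ and $a\vdash y$ have cut-free derivations ending with $a$ principal, then $x\vdash y$ has a derivation with cuts only on proper subterms of $a$.
- **C″₈.** A cut between axioms yields an axiom.
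- **C₉, C₁₀.** The two sides of a derivable sequent have the same type, as do the three sequents of a cut.

**Theorem 1.** *In a multi-type display calculus satisfying C₂–C₁₀ and (U), every derivable sequent is provable. If C₁ also holds, the calculus has the subformula property.*

We use the conditions mainly through two properties of a term $a$.

> **(Par)** In the conclusion of an inference, replace some parametric occurrences of $a$, all in one position, by a structure $z$ of the same type. Replacing suitable occurrences of $a$ in that position in the premises by $z$ then gives an instance of the same rule. Principal occurrences stay principal.

> **(Pr)** An inference has at most one principal occurrence of $a$ in each position. If such an occurrence is not displayed, the inference is an axiom, and display postulates turn it into an axiom in which that occurrence is displayed.

Both hold when $a$ has nontrivial type. For (Par), apply C′₆ or C′₇ to the congruence classes of the chosen occurrences. By C₂–C₄, these classes consist of occurrences of $a$ in the given position and contain nothing else in the conclusion. Property (Pr) follows from C′₅, C″₅ and (U).

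### 3.2 Proof of the metatheorem

A *left introduction* of $a$ is a sequent $a\vdash w$ with a cut-free derivation in whose last inference this $a$ is principal. *Right introductions* $u\vdash a$ are defined dually.

**Lemma 2 (replacement).** *Let $a$ satisfy (Par) and (Pr), and let $x,y$ be structures of its type.*

1. *If $x\vdash w$ is provable for every left introduction $a\vdash w$, then replacing any precedent occurrences of $a$ by $x$ preserves provability.*
2. *If $u\vdash y$ is provable for every right introduction $u\vdash a$, then replacing any succedent occurrences of $a$ by $y$ preserves provability.*

*Proof.* By symmetry it suffices to prove 1. We use induction on a cut-free derivation, for all choices of occurrences at once.

First replace only those chosen occurrences that are parameters of the last inference. By (Par) and the induction hypothesis, the resulting sequent $s$ has a cut-free derivation ending with the same rule. By (Pr), at most one chosen occurrence remains, and it is principal. If none remains, we are done. If it is displayed, then $s$ is a left introduction and the hypothesis applies.

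Otherwise, displaying it turns $s$ into an axiom $a\vdash w$. Then $x\vdash w$ is provable: by hypothesis if this $a$ is principal, and by (Par) if it is not. Now undo the display steps with $x$ in place of $a$. ∎

**Lemma 3.** *Assume C₉ and let $a$ satisfy (Par) and (Pr). Cut on $a$ is admissible provided that*

$$u\vdash w\text{ is provable for all right introductions }u\vdash a\text{ and left introductions }a\vdash w.\tag{$*$}$$

*Proof.* Let $x\vdash a$ and $a\vdash y$ be provable. For each right introduction $u\vdash a$, condition $(*)$ lets us apply Lemma 2.1 to $u$, turning $a\vdash y$ into a provable $u\vdash y$. Hence Lemma 2.2 applies to $y$, turning $x\vdash a$ into a provable $x\vdash y$. The types match by C₉. ∎

*Proof of Theorem 1.* We show by induction on $a$ that cut on $a$ is admissible. If the type of $a$ is trivial, the conclusion of the cut is one of its premises. Otherwise C′₈ and the induction hypothesis give $(*)$, and Lemma 3 applies. Under C₁, every term in a cut-free derivation is a subterm of a term in its end sequent. ∎

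### 3.3 The role of (U)

This subsection is not used later.

**Proposition 4.** *Conditions C₁–C₁₀ alone do not imply cut elimination. Under C₂–C₁₀, cut elimination is equivalent to the following condition together with its dual: if $x\vdash a$ is provable, then replacing principal precedent occurrences of $a$ by $x$ in an axiom violating (U) gives a provable sequent.*

*Proof.* Take one type, one term $p$, and the structural connectives $\mathrm I$, $;$, $<$, $>$. The rules are cut, the display postulates (D1) of Section 4, and contraction on both sides. The axioms are all sequents with exactly two occurrences of $p$. They have no parameters, so both occurrences are principal.

Display postulates preserve the number of occurrences of $p$, which gives C″₅. If $x\vdash p$ and $p\vdash y$ are axioms, then $x$ and $y$ each contain one $p$, so $x\vdash y$ is an axiom. This gives C″₈ and C′₈. The other conditions are immediate.

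From the axioms $\mathrm I\vdash p\,;p$ and $p\,;p\vdash\mathrm I$, contraction and cut derive $\mathrm I\vdash\mathrm I$. But every provable sequent contains $p$.

The stated condition is necessary, because each replacement can be made by displaying, cutting and undoing the display. For sufficiency, note that Lemma 3 uses Lemma 2.1 only for structures $x$ with $x\vdash a$ provable, and dually. Without (U), the proof of Lemma 2 has one more case, in which several chosen occurrences remain in $s$. By C′₅, $s$ is then an axiom violating (U), and the condition applies. ∎

## 4 The Dynamic Calculus for EAK

We present the calculus of [4] in a notation that makes EAK-formulas terms of the calculus.

**Terms.** There are four types.

- $\mathsf{Ag}$ consists of the agents $\mathtt a$.
- $\mathsf{Fnc}$ consists of the actions $\alpha$.
- $\mathsf{Act}$ consists of the terms $\mathtt a\circ\alpha$ and $\mathtt a\bullet\alpha$, written $\mathtt a\vartriangle_3\alpha$ and $\mathtt a\blacktriangle_3\alpha$ in [4].
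- $\mathsf{Fm}$ consists of the formulas. They are built from atoms $p$ by $\top,\bot,\wedge,\vee,\to,\leftarrow$, the co-implications $\succ,\prec$, and modalities $\langle c\rangle,\langle c\rangle^-,[c],[c]^-$, where $c$ is a term of any other type.

**Structures and display postulates.** The variables $W,X,Y,Z$ have type $\mathsf{Fm}$, the variable $F$ has type $\mathsf{Fnc}$, and $N$ has type $\mathsf{Ag}$. Type $\mathsf{Fm}$ has a structural constant $\mathrm I$ and connectives $;$, $<$, $>$, with postulates

$$\begin{gathered}X;Y\vdash Z\iff X\vdash Z<Y\iff Y\vdash X>Z,\\ Z\vdash X;Y\iff Z<Y\vdash X\iff X>Z\vdash Y.\end{gathered}\tag{D1}$$

There are *triangles* $\vartriangle,\blacktriangle$ of type $T\times\mathsf{Fm}\to\mathsf{Fm}$ for each $T\neq\mathsf{Fm}$, and of type $\mathsf{Ag}\times\mathsf{Fnc}\to\mathsf{Act}$. Each has two *residuals*, whose types are determined by the postulates

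$$\begin{gathered}x\vartriangle y\vdash z\iff y\vdash x\blacktriangleright z\iff x\vdash z\blacktriangleleft y,\\ x\blacktriangle y\vdash z\iff y\vdash x\vartriangleright z\iff x\vdash z\vartriangleleft y.\end{gathered}\tag{D2}$$

The negative coordinates are the first of $>,\vartriangleright,\blacktriangleright$ and the second of $<,\vartriangleleft,\blacktriangleleft$. Residuals with values in $\mathsf{Ag}$ or $\mathsf{Fnc}$ are the *virtual adjoints*. They are the only connectives with values in those types.

**Operational rules.** Each operational connective $f$ is the *counterpart* of a structural connective $\hat f$ in one position. Virtual adjoints have no counterparts.

| $\hat f$ | $\mathrm I$ | $;$ | $>$ | $<$ | $\vartriangle$ | $\blacktriangle$ | $\vartriangleright$ | $\blacktriangleright$ |
|---|---|---|---|---|---|---|---|---|
| precedent | $\top$ | $\wedge$ | $\succ$ | $\prec$ | $\langle\cdot\rangle,\ \circ$ | $\langle\cdot\rangle^-,\ \bullet$ | | |
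| succedent | $\bot$ | $\vee$ | $\to$ | $\leftarrow$ | | | $[\cdot]$ | $[\cdot]^-$ |

Modalities count as binary connectives. A connective in the precedent row has a *translation* rule and a *tonicity* rule:

$$\frac{\hat f(\vec b)\vdash z}{f(\vec b)\vdash z}\qquad\qquad\frac{s_1\quad\cdots\quad s_n}{\hat f(\vec x)\vdash f(\vec b)}.$$

For the succedent row, reverse the three sequents shown explicitly. In both cases $s_i$ is $x_i\vdash b_i$ if $x_i$ is precedent in the conclusion, and $b_i\vdash x_i$ otherwise.

**Axioms.** Besides the nullary tonicity rules, these are $\mathtt a\vdash\mathtt a$, $\alpha\vdash\alpha$, and the *atom* axioms $\Phi p\vdash\Psi p$. Here $\Phi$ is a string of prefixes $F_i\vartriangle$ or $F_i\blacktriangle$, and $\Psi$ is a string of prefixes $F'_j\vartriangleright$ or $F'_j\blacktriangleright$. Either string may be empty.

**Structural rules.** A *left* rule $U\leadsto V$ leads from $U\vdash W$ to $V\vdash W$. A *right* rule $U\leadsto V$ leads from $W\vdash U$ to $W\vdash V$.

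On both sides we have exchange, associativity and contraction for $;$, and $\mathrm I\leadsto Y$. The unit rules make $X\vdash Y$ interderivable with each of

$$\mathrm I\vdash Y<X,\qquad \mathrm I\vdash X>Y,\qquad X<Y\vdash\mathrm I,\qquad Y>X\vdash\mathrm I.$$

Weakening leads from $X\vdash Y$ to these four sequents with any $Z$ in place of $\mathrm I$. The *classical* calculus adds the Grishin rules, which interchange $X>(Y;Z)$ and $(X>Y);Z$ on either side. Our results hold with or without them.

The following rules are present for $x$ of any type other than $\mathsf{Fm}$, and also with black and white exchanged.

| | left | right |
|---|---|---|
| nec | $\mathrm I\leadsto x\vartriangle\mathrm I$ | $\mathrm I\leadsto x\vartriangleright\mathrm I$ |
| conj | $x\vartriangle((x\blacktriangle Y);Z)\leadsto Y;(x\vartriangle Z)$ | $x\vartriangleright((x\blacktriangleright Y);Z)\leadsto Y;(x\vartriangleright Z)$ |
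| FS | $(x\vartriangleright Y)>(x\vartriangle Z)\leadsto x\vartriangle(Y>Z)$ | $(x\vartriangle Y)>(x\vartriangleright Z)\leadsto x\vartriangleright(Y>Z)$ |
| mon | $(x\vartriangle Y);(x\vartriangle Z)\leadsto x\vartriangle(Y;Z)$ | $(x\vartriangleright Y);(x\vartriangleright Z)\leadsto x\vartriangleright(Y;Z)$ |

The rule *balance* leads from $X\vdash Y$ to $F\vartriangle X\vdash F\vartriangleright Y$. Finally, with $\Gamma$ abbreviating $N\blacktriangle F$, there are four *swap* rules.

| | left | right |
|---|---|---|
| out | $\Gamma\blacktriangle(N\blacktriangle X)\leadsto N\blacktriangle(F\blacktriangle X)$ | $\Gamma\blacktriangleright(N\blacktriangleright Y)\leadsto N\blacktriangleright(F\blacktriangleright Y)$ |
| in | $N\blacktriangle(F\blacktriangle X)\leadsto\Gamma\blacktriangle(N\blacktriangle((F\vartriangle\mathrm I);X))$ | $N\blacktriangleright(F\blacktriangleright Y)\leadsto\Gamma\blacktriangleright(N\blacktriangleright((F\vartriangle\mathrm I)>Y))$ |

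We take as parameters the constituents of instances of structure variables. Two are congruent if they occupy the same place in instances of the same variable. Each variable keeps one position throughout its rule, and C₁ and C₉ hold by inspection.

## 5 Soundness

A *dynamic model* is a Kripke model $(\Omega,(R_{\mathtt a}),V)$ with a partial function $R_\alpha$ on $\Omega$ for each action, subject to two conditions. Put

$$R_{\mathtt a\bullet\alpha}=\bigcup\{R_\beta:\alpha\mathtt a\beta\},\qquad R_{\mathtt a\circ\alpha}=\bigcup\{R_\beta:\beta\mathtt a\alpha\},$$

and compose relations from left to right. The conditions are:

- **(M1)** States related by $R_\alpha$ satisfy the same atoms.
- **(M2)** $R_\alpha R_{\mathtt a}$ is the restriction of $R_{\mathtt a}R_{\mathtt a\bullet\alpha}$ to $\operatorname{dom}R_\alpha$.

Formulas denote subsets of $\Omega$. Propositional connectives are Boolean, with $A\succ B=\neg A\wedge B$ and $A\prec B=A\wedge\neg B$. The modalities $\langle c\rangle,[c]$ use $R_c$, and $\langle c\rangle^-,[c]^-$ use its converse.

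The value of a structure depends on its position.

1. Structures of type $\mathsf{Fm}$ denote subsets of $\Omega$, and those of type $\mathsf{Act}$ denote relations on $\Omega$. In these types $\vdash$ means inclusion.
2. In types $\mathsf{Ag}$ and $\mathsf{Fnc}$, a precedent structure denotes *one* agent or action, a succedent structure denotes a *set* of them, and **$\vdash$ means membership**. A term denotes itself in precedent position and its singleton in succedent position.
3. A connective with a counterpart for its position is read as that counterpart.
4. A succedent virtual adjoint denotes the set of solutions of its display postulate. Thus $z\blacktriangleleft y$ denotes $\{d:d\vartriangle y\subseteq z\}$ and $x\blacktriangleright z$ denotes $\{d:x\vartriangle d\subseteq z\}$. A succedent $z\blacktriangleleft y$ of type $\mathsf{Act}$ denotes the union of the relations $d$ with $d\vartriangle y\subseteq z$. The white residuals are treated likewise, using $\blacktriangle$.
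5. Structures headed by a succedent triangle or a precedent residual receive a fixed, arbitrary value of the appropriate kind.

**Theorem 5.** *Every rule of the Dynamic Calculus, including those for virtual adjoints, preserves truth in every dynamic model.*

*Proof.* Each variable keeps its position, so it has one value throughout a rule. No rule schema exhibits a connective falling under clause 5, so the arbitrary values affect only the values of variables.

The postulates for virtual adjoints hold by clause 4. The other postulates are the usual Boolean and relational adjunctions. Cut follows from transitivity of inclusion, or from the fact that $x\in\{a\}$ and $a\in y$ imply $x\in y$. Translation rules do not change meaning. Tonicity rules express monotonicity or antitonicity, since a premise $x\vdash b$ of type $\mathsf{Ag}$ or $\mathsf{Fnc}$ says that $x=b$.

The propositional structural rules are Boolean laws. The left rules nec, conj, FS and mon follow from these inclusions, valid for any relation:

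$$\begin{gathered}\Diamond\top\subseteq\top,\qquad Y\cap\Diamond Z\subseteq\Diamond(\Diamond^-Y\cap Z),\\ \Diamond(\neg Y\cap Z)\subseteq\neg\Box Y\cap\Diamond Z,\qquad\Diamond(Y\cap Z)\subseteq\Diamond Y\cap\Diamond Z.\end{gathered}$$

The right rules are their De Morgan duals. Exchanging colours passes to the converse relation.

The identity axioms are clearly true, and (M1) gives $\Phi p\subseteq V(p)\subseteq\Psi p$. Balance holds because $R_\alpha$ is a partial function.

For the swap rules, let $N,F$ denote $\mathtt a,\alpha$. Put $S=R_\alpha R_{\mathtt a}$, $T=R_{\mathtt a}R_{\mathtt a\bullet\alpha}$ and $D=\operatorname{dom}R_\alpha$. The left rules follow from the first two inclusions below. By (D2), the right rules follow from the last two:

$$S[X]\subseteq T[X],\quad T[D\cap X]\subseteq S[X],\quad S^{-1}[X]\subseteq T^{-1}[X],\quad D\cap T^{-1}[X]\subseteq S^{-1}[X].$$

All four hold because $S$ is the restriction of $T$ to $D$. ∎

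## 6 Completeness and cut elimination

### 6.1 Completeness

Completeness in [4] means that the translated Hilbert system for intuitionistic EAK is derivable. Its static part consists of intuitionistic logic, axiom K for $[\mathtt a]$, distribution of $\langle\mathtt a\rangle$ over $\vee$ and $\bot$, and the Fischer Servi axioms

$$\langle\mathtt a\rangle(A\to B)\to([\mathtt a]A\to\langle\mathtt a\rangle B),\qquad(\langle\mathtt a\rangle A\to[\mathtt a]B)\to[\mathtt a](A\to B).$$

Its rules are modus ponens and necessitation for $[\mathtt a]$ and $[\alpha]$.

The translation renders $Pre(\alpha)$ as $e=\langle\alpha\rangle\top$. It renders disjunctions and conjunctions over $\{\beta:\alpha\mathtt a\beta\}$ by the modalities of $\gamma=\mathtt a\bullet\alpha$. With $\Diamond=\langle\alpha\rangle$ and $\Box=[\alpha]$, the interaction axioms become the following equivalences.

| $C$ | $\Diamond C\leftrightarrow$ | $\Box C\leftrightarrow$ |
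|---|---|---|
| $\top$ | $e$ | $\top$ |
| $\bot$ | $\bot$ | $\neg e$ |
| $A\wedge B$ | $\Diamond A\wedge\Diamond B$ | $\Box A\wedge\Box B$ |
| $A\vee B$ | $\Diamond A\vee\Diamond B$ | $e\to(\Diamond A\vee\Diamond B)$ |
| $A\to B$ | $e\wedge(\Diamond A\to\Diamond B)$ | $\Diamond A\to\Diamond B$ |
| $p$ | $e\wedge p$ | $e\to p$ |
| $\langle\mathtt a\rangle A$ | $e\wedge\langle\mathtt a\rangle\langle\gamma\rangle A$ | $e\to\langle\mathtt a\rangle\langle\gamma\rangle A$ |
| $[\mathtt a]A$ | $e\wedge[\mathtt a][\gamma]A$ | $e\to[\mathtt a][\gamma]A$ |

**Theorem 6.** *The sequent $\top\vdash A$ is derivable for every theorem $A$ of this system. The classical calculus also derives excluded middle.*

*Proof.* Every $b\vdash b$ is derivable, by induction using tonicity and then translation. Hence translation rules are invertible: cut with $\hat f(\vec b)\vdash f(\vec b)$ or its dual.

Suppose every structural connective of a sequent has a counterpart for its position. By (D1) and (D2), each of its substructures can be displayed. Translating innermost connectives one at a time shows that the sequent is interderivable with its operational reading. So the structural rules can be read as rules about formulas.

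Write $A\le B$ if $A\vdash B$ is derivable, and identify interderivable formulas. The propositional rules make the formulas a Heyting algebra. In the classical case, a Grishin rule turns $\top\le A\to(\bot\vee A)$ into $\top\le\neg A\vee A$.

Let $\Diamond=\langle c\rangle$ and $\Box=[c]$ for any $c$. By (D2), $\Diamond$ is left adjoint to $[c]^-$ and $\Box$ is right adjoint to $\langle c\rangle^-$. So $\Diamond$ preserves finite joins, $\Box$ preserves finite meets, and $\langle c\rangle^-\Box A\le A$. The rules conj and FS now give

$$\Box A\wedge\Diamond B\le\Diamond(A\wedge B),\qquad\Diamond A\to\Box B\le\Box(A\to B).\tag{1}$$

These facts yield the static axioms and the rules.

Now take $c=\alpha$. Balance gives $\Diamond A\le\Box A$. Together with (1), this gives

$$\Diamond A\le e\wedge\Box A\le\Diamond A,\qquad\Box A\le e\to\Diamond A\le\Diamond\top\to\Box A\le\Box A.$$

Therefore

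$$\Diamond A=e\wedge\Box A,\qquad\Box A=e\to\Diamond A.\tag{2}$$

By (2), it suffices to establish one entry in each row. Preservation of joins and meets settles the first four rows. The fifth follows from (1) and balance:

$$\Box(A\to B)\le\Diamond A\to\Diamond B\le\Diamond A\to\Box B\le\Box(A\to B).$$

The atom axioms, the right swap rules and the left swap rules give respectively, using adjunction,

$$\begin{gathered}\Diamond p\le p\le\Box p,\\ e\wedge\langle\mathtt a\rangle\langle\gamma\rangle A\le\Diamond\langle\mathtt a\rangle A\le\langle\mathtt a\rangle\langle\gamma\rangle A,\\ e\wedge\Box[\mathtt a]A\le[\mathtt a][\gamma]A\le\Box[\mathtt a]A.\end{gathered}$$

Taking meets with $e$ and using (2) yields the $\Diamond$-entries of the last three rows. ∎

### 6.2 Cut elimination and the subformula property

We apply Lemmas 2 and 3 directly, because the calculus does not literally satisfy C″₅ or C′₃. The axiom $\alpha\vartriangle p\vdash p$ displays to the non-axiom $\alpha\vdash p\blacktriangleleft p$, and swap-in duplicates any formula inside $F$.

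**Theorem 7.** *The Dynamic Calculus has cut elimination and the subformula property.*

*Proof.* In types $\mathsf{Ag}$ and $\mathsf{Fnc}$, every inference other than an identity axiom has a compound succedent. So in these types a provable $x\vdash b$ has $x=b$, and cut is admissible.

For terms of the other two types, disregard occurrences lying inside a precedent structure of type $\mathsf{Ag}$ or $\mathsf{Fnc}$. No rule schema exhibits the inside of such a structure. Hence congruent occurrences are disregarded together, and displayed or principal ones never are. The proofs of Lemmas 2 and 3 apply word for word to the remaining occurrences.

The only variables repeated in a conclusion are the precedent $N$ and $F$ of swap-in and balance, so (Par) holds. Property (Pr) holds because moving prefixes across the turnstile takes atom axioms to atom axioms.

We prove admissibility of cut on $a$ by induction on $a$. By Lemma 3, it suffices to check $(*)$. If $a=p$, the two introductions are axioms $\Phi p\vdash p$ and $p\vdash\Psi p$, and $\Phi p\vdash\Psi p$ is again an axiom.

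Let $a=f(\vec b)$ with $f$ in the precedent row; the other row is dual. The introductions are $\hat f(\vec x)\vdash a$, with provable premises $s_i$, and $a\vdash w$, with provable premise $\hat f(\vec b)\vdash w$. In the last sequent, replace each $b_i$ by $x_i$ in turn.

If $b_i$ has type $\mathsf{Ag}$ or $\mathsf{Fnc}$, then $s_i$ is $x_i\vdash b_i$, so $x_i=b_i$. Otherwise, cutting with $s_i$ is admissible by induction, which supplies the hypothesis of Lemma 2. Each replacement therefore preserves provability, and $\hat f(\vec x)\vdash w$ is provable.

The subformula property follows from C₁. ∎

## 7 Conservativity

**Corollary 8.** *If $A,B$ are EAK-formulas and $A\vdash B$ is derivable in the Dynamic Calculus, then $A\to B$ is a theorem of EAK.*

*Proof.* Given a Kripke model $M$, let $\Omega$ be the disjoint union of $M$ and its iterated updates. Actions differing only in their designated element share the same update. For $w$ in a component $L$, let $R_\alpha$ send $w$ to $(w,k)\in L^\alpha$ whenever this pair exists, where $k$ is the designated element of $\alpha$.

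Conditions (M1) and (M2) restate the definitions of the valuation and the relations of $L^\alpha$. By induction on formulas, EAK-formulas have the same truth values in $\Omega$ as in its components. Theorem 5 thus makes $A\to B$ true throughout $M$. Since $M$ was arbitrary, the completeness of EAK [1] finishes the proof. ∎

The final coalgebra used in [4] also satisfies (M1) and (M2), since its action maps are obtained by following $w\mapsto(w,k)$ with the unique bounded morphism into it. So Theorem 5 covers that semantics too. In [4], conservativity is phrased as derivability in the calculus D′.EAK, and is obtained from validity by quoting the completeness of D′.EAK [5]. That last step is unchanged.

## 8 Conclusions and further directions

**Earlier approaches.** The calculus and its main properties are due to the authors of [4]. The strategy of treating one premise of a cut and then the other is Belnap's [2]. Inducting with a relation that replaces *some* occurrences of the cut formula appears, as we recall, in the formalisation of Dawson and Goré [3], which is the closest precedent for Lemma 2. Here that device is stated as a closure property of provability, which covers undisplayed principal terms and is reused for the principal reductions.

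The weak display requirement in (Pr), and cuts inside a context, appear in [6]. The uniform format of the operational rules follows [8]. Reading structural rules as inequalities is standard [9], and the identities (2) are familiar laws of partial functions. The membership reading is a variant of the usual passage to power sets to obtain residuals. We know of no earlier use of it for virtual adjoints, nor of the counterexample in Proposition 4.

**Other dynamic logics.** Conservativity is left open in [7] for a multi-type calculus for propositional dynamic logic. The membership reading needs no order structure on the types concerned, so it may help there. We have not checked this.
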